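\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{\bf The complement value problem for non-local operators with form-bounded drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent On an arbitrary bounded open set $D\subset\R^d$, we solve
$$
\left\{\begin{array}{l}(\Delta+a^{\alpha}\Delta^{\alpha/2}+b\cdot\nabla+c)u+f=0\ \ {\rm in}\ D,\\
u=g\ \ {\rm on}\ D^c
\end{array}\right.
$$
for bounded measurable $g$. The drift need only be form-bounded relative to the Dirichlet Laplacian of $D$, with a bound smaller than $4$. The constant $4$ is optimal in every dimension. We prove a Fredholm alternative and find the exact condition on $c$ for the Feynman--Kac formula to hold. Contrary to a published statement, the two equations above do not determine a bounded solution. For Lipschitz domains we prove a Fatou theorem, which supplies the missing boundary condition and describes all bounded solutions.

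\section{Introduction and Main Result}

Fix $d\ge1$, $0<\alpha<2$, $a>0$, a finite $p\ge1$ with $p>d/2$, and a non-empty bounded open set $D\subset\R^d$. Put $L=\Delta+a^\alpha\Delta^{\alpha/2}+b\cdot\nabla$ and $\rho(x)={\rm dist}(x,D^c)$. Our subject is the problem
\begin{equation}\label{P}
(L+c)u+f=0\ \ {\rm in}\ D,\qquad u=g\ \ {\rm on}\ D^c,
\end{equation}
where $g$ belongs to the space $B_b(D^c)$ of bounded Borel functions. We write $J(z)=a^\alpha\mathcal A(d,-\alpha)|z|^{-d-\alpha}$ for the kernel of $a^\alpha\Delta^{\alpha/2}$.

Sun \cite{S1} studied (\ref{P}) when $D$ is a Lipschitz domain, $|b|\in L^{2p}$ ($b$ bounded if $d=1$), $c\in L^{p\vee2}$, $f\in L^{2p}$ and $\|c^+\|_{L^p}$ is small. He showed that the Feynman--Kac formula gives a bounded solution, continuous in $D$ and at the boundary points where $g$ is continuous. In \cite{S2} he added a term ${\rm div}\,\hat b$, which we do not consider, keeping the assumptions on $D$ and $b$. Chen and Peng \cite{CP} treated continuous data on regular domains with $|b|^2$ in the Kato class. Their jump kernels are finite, so $\Delta^{\alpha/2}$ is not covered.

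Theorem 1.1 of \cite{S1} also asserts uniqueness among bounded solutions that are continuous in $D$. This is not correct. The process generated by $L$ leaves $D$ through $\partial D$ with positive probability. That probability, as a function of the starting point and extended by zero to $D^c$, solves (\ref{P}) with $c=f=g=0$. The corresponding boundary term is lost in the limit $m\to\infty$ in \cite[Section 3.3]{S1}. For continuous $g$ one can require continuity up to the boundary, as in \cite[Corollary 1.2]{S1}. For measurable $g$ a Fatou theorem is needed. Lee and Park \cite{LP} and Park \cite{Pa} proved one for $b=0$ in $C^{1,1}$ sets. In Lipschitz domains the usual tool, the scale invariant boundary Harnack principle, can fail even when $b=0$; see Chen and Wang \cite{CW}.

We settle the uniqueness question under a much weaker assumption on the drift. We suppose only that $b$ is Borel and that, for some $\delta<4$ and $\beta\ge0$,
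\begin{equation}\label{B}
\int_D|b|^2\phi^2dx\le\delta\int_D|\nabla\phi|^2dx+\beta\int_D\phi^2dx,\qquad\phi\in C_c^\infty(D).
\end{equation}
This holds for every $\delta>0$ if $|b|^21_D$ is in the Kato class, as in \cite{S1}, or if $d\ge3$ and $|b|\in L^d(D)$. By Hardy's inequalities, it also holds if $|b(x)|\le k|x-x_0|^{-1}$ with $k<d-2$, or if $D$ is convex and $|b|\le k/\rho$ with $k<1$ (see \cite{MMP}). For the local operator $\Delta+b\cdot\nabla$ on $\R^d$, the range $\delta<4$ goes back to Kovalenko and Semenov \cite{KoS}. Kinzebulatov and Semenov \cite{KS} constructed a Feller semigroup in this range by running De Giorgi's method in $L^q$ with $q$ large, and we borrow that idea. For local operators with $|b|\le C/\rho$, under a smallness, Carleson or divergence-free condition, see Akman and Hofmann \cite{AH}; see also Mayboroda and Pacati \cite{MP}.

In Lemma \ref{process} we construct a strong Markov process $((X_t)_{t\ge0},(P_x)_{x\in\R^d})$ associated with $L$ and stopped at $\tau=\inf\{t\ge0:X_t\notin D\}$. Under the assumptions of \cite{S1}, it is the process used there, stopped at $\tau$. Define
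$$
e(t)=e^{\int_0^tc(X_s)ds}\quad(t\le\tau),\qquad Gf(x)=E_x\int_0^\tau f(X_s)ds,
$$
$$
\K=\Big\{f\in L^1_{loc}(D):\ \lim_{m\to\infty}\|G(|f|1_{\{|f|>m\}})\|_\infty=0\Big\}.
$$
The space $\K$ always contains $L^p(D)$. It contains $\rho^{-s}$ for all $s<2$ if $D$ is Lipschitz, and it contains the Kato class if $|b|^21_D$ is in that class. These facts are proved in Lemmas \ref{HG} and \ref{bdry} and in Section \ref{surface}.

On a general open set, our boundary condition is
\begin{equation}\label{BC}
\lim_{t\uparrow\tau}u(X_t)=g(X_\tau)\quad P_x\hbox{-a.s. on }\Lambda:=\{X_{\tau-}\in\partial D\},\quad\hbox{for all }x\in D.
\end{equation}
For Lipschitz $D$, put $\omega_x(A)=P_x(X_\tau\in A)$ for $x\in D$ and Borel $A\subset\partial D$, and let $\sigma$ be the surface measure. We say that $u$ has the non-tangential limit $u^*(z)$ at $z\in\partial D$ if $u(y)\to u^*(z)$ as $y\to z$ within each of the sets $\Gamma_\kappa(z)=\{y\in D:|y-z|<\kappa\rho(y)\}$, $\kappa>1$.

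\begin{thm}\label{main}
Assume (\ref{B}) with $\delta<4$, and let $c\in\K$. Below, $f\in\K$ and $g\in B_b(D^c)$.

\noindent{\rm(1)} Either (\ref{P}) has exactly one solution satisfying (\ref{BC}) for all $f$ and $g$, or such solutions with $f=g=0$ form a non-zero finite-dimensional space. If $c$ is replaced by $tc$, the second case occurs only for a discrete set of $t\in\R$. If $g$ is continuous at $z\in\partial D$ and
\begin{equation}\label{dens}
\limsup_{r\to0}r^{-d}|B(z,r)\setminus D|>0,
\end{equation}
then $\lim_{x\to z}u(x)=g(z)$ for every solution $u$ satisfying (\ref{BC}).

\noindent{\rm(2)} The following are equivalent, and they hold if $\|c^+\|_{L^p}$ is small enough.
\begin{itemize}
\item[\rm(i)] $E_x[e(\tau)]<\infty$ for some $x\in D$.
\item[\rm(ii)] For $f=0$ and $g=1$, there is a non-negative solution satisfying (\ref{BC}).
\item[\rm(iii)] For all $f$ and $g$, the expression
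\begin{equation}\label{FK}
u(x)=E_x\left[e(\tau)g(X_\tau)+\int_0^\tau e(s)f(X_s)ds\right],\qquad x\in\R^d,
\end{equation}
converges absolutely and is the only solution of (\ref{P}) satisfying (\ref{BC}).
\end{itemize}

\noindent{\rm(3)} Let $D$ be a Lipschitz domain. The measures $\omega_x$ are mutually equivalent and have support $\partial D$; let $\omega$ be one of them. Every solution $u$ of (\ref{P}) has a non-tangential limit $\omega$-a.e., and (\ref{BC}) holds if and only if $u^*=g$ $\omega$-a.e. In the first case of {\rm(1)}, the map $u\mapsto u^*$ is a bijection from the set of all solutions of (\ref{P}) onto $L^\infty(\partial D;\omega)$. If (\ref{BC}) holds and the restriction $g|_{\partial D}$ is continuous at $z$, then $\lim_{D\ni x\to z}u(x)=g(z)$.

\noindent{\rm(4)} If $D$ is a Lipschitz domain and $|b|\in L^2(D)$, then $\omega$ is equivalent to $\sigma$.
\end{thm}

For an open set $U\subset D$ and $f\in L^1_{loc}(U)$, the statement ``$Lu+f=0$ in $U$'' means that $u\in B_b(\R^d)$, $u|_U\in W^{1,2}_{loc}(U)$ and
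\begin{equation}\label{weak}
\int\nabla u\cdot\nabla\phi\,dx+\J(u,\phi)-\int(b\cdot\nabla u)\phi\,dx=\int f\phi\,dx,\qquad\phi\in C_c^\infty(U),
\end{equation}
where $\J(u,\phi)=\frac12\iint(u(x)-u(y))(\phi(x)-\phi(y))J(x-y)dxdy$. As in \cite{S1}, a solution of (\ref{P}) is also required to be continuous in $D$.

The following special case contains the corrected form of \cite[Theorem 1.1]{S1}.

\begin{cor}
Let $D$ be a Lipschitz domain, let $|b|\in L^2(D)$ satisfy (\ref{B}) with $\delta<4$, and let $c,f\in L^p(D)$. Suppose that $E_x[e(\tau)]<\infty$ for some $x\in D$. Then, for every $g\in B_b(D^c)$, (\ref{FK}) is the only solution of (\ref{P}) with $u^*=g$ $\sigma$-a.e. The other solutions are obtained, in $D$, by replacing $g|_{\partial D}$ in (\ref{FK}) with an arbitrary bounded Borel function.
\end{cor}

At $\delta=4$ the boundary values can no longer be attained, whatever $d$, $\alpha$ and $a$ are.

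\begin{prop}\label{sharp}
Let $D=B(0,1)$ and $b(x)=-2x/(1-|x|^2)$. Then (\ref{B}) holds with $\delta=4$ and $\beta=0$, and every solution of (\ref{P}) with $c=0$, $f=1$, $g=0$ satisfies $\inf_Du>0$.
\end{prop}

We do not assert (4) when $|b|\notin L^2(D)$. For local operators with such drifts, the elliptic measure can be singular \cite{MP}.

Section 2 contains the a priori estimates and the construction of $X$. It ends with Lemma \ref{box}, which takes the place of the boundary Harnack principle. Theorem \ref{main} and Proposition \ref{sharp} are proved in Section 3.

\section{Some Lemmas}

The letters $U,V,W$ denote open subsets of $D$, and functions in $W^{1,2}_0(U)$ are extended by zero. By Fatou's lemma, (\ref{B}) holds on $W_0^{1,2}(D)$. It also gives $|b|\in L^2_{loc}(D)$, so (\ref{weak}) extends to bounded $\phi\in W^{1,2}$ with compact support in $U$. Constants $C$ depend only on $d,\alpha,a,p,\delta,\beta,D$ and on the parameters, such as $\theta$, fixed in the statement at hand. In particular, all estimates are uniform over the drifts $b_m=b1_{\{|b|\le m\}}$, $m\ge0$. We shall use the identity
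\begin{equation}\label{alg}
(s-t)(s\eta_1^2-t\eta_2^2)=(s\eta_1-t\eta_2)^2-st(\eta_1-\eta_2)^2
\end{equation}
and the Faber--Krahn inequality
\begin{equation}\label{FaK}
\|\psi\|_2^2\le C|\{\psi\ne0\}|^{2/d}\|\nabla\psi\|_2^2,\qquad\psi\in W^{1,2}_0(D).
\end{equation}

\begin{lem}\label{closed}
Let $L_mu_m+f_m=0$ in $U$, where $L_m$ is the operator with drift $b$ or $b_m$. If $u_m\to u$ boundedly and pointwise on $\R^d$, and $f_m\to f$ in $L^1_{loc}(U)$, then $Lu+f=0$ in $U$.
\end{lem}

\begin{proof}
Test the equation with $\eta^2u_m$, where $\eta\in C_c^\infty(U)$. By (\ref{alg}), $\J(u_m,\eta^2u_m)\ge-\|u_m\|_\infty^2\J(\eta,\eta)$. Since $|b|\in L^2_{loc}$, Young's inequality shows that $\|\eta\nabla u_m\|_2$ is bounded. Thus $\nabla u_m\to\nabla u$ weakly in $L^2_{loc}(U)$. We can pass to the limit in (\ref{weak}), because $b_m\to b$ in $L^2_{loc}$ and $\J(u_m,\phi)=-a^\alpha\int u_m\Delta^{\alpha/2}\phi\,dx$ with $\Delta^{\alpha/2}\phi\in L^1(\R^d)$.
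\end{proof}

Fix $q\ge2$ with $\sqrt\delta<2(q-1)/q$. This is where $\delta<4$ is used. Let $Lu+f=0$ in $U$ with $f$ bounded. For $k\in\R$ and $\eta\in C_c^\infty(\R^d)$ with $0\le\eta\le1$, put
$$
w=(u-k)^+,\qquad v=w^{q/2},\qquad\phi=\eta^2w^{q-1}.
$$
Call $(k,\eta)$ {\it admissible} if $\eta w$ has compact support in $U$, or if $u\in W^{1,2}_{loc}(\R^d)$ and $\eta w\in W_0^{1,2}(U)$. In both cases $\eta v\in W^{1,2}_0(U)$, and $\phi$ may be used in (\ref{weak}).

\begin{lem}\label{energy}
There are $c_0,\lambda_0>0$ such that the following hold whenever $Lu+f=0$ in $U$ with $f$ bounded.

\noindent{\rm(1)} For admissible $(k,\eta)$,
\begin{equation}\label{en}
c_0\|\nabla(\eta v)\|_2^2+\J(w,\phi)\le\lambda_0\int(\eta^2+|\nabla\eta|^2)w^qdx+\int f\phi\,dx.
\end{equation}
{\rm(2)} If $u\in C(\R^d)$, $u\le k$ on $U^c$, and $f\le-\lambda_0(u-k)$ on $\{u>k\}$, then $u\le k$.

\noindent{\rm(3)} If $u\in C(\R^d)$, $u=0$ on $U^c$, and $f=f_0-\lambda u$ with $\lambda\ge\lambda_0$, then $\|u\|_\infty\le C|U|^{2/d-1/p}\|f_0\|_{L^p(U)}$.
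\end{lem}

\begin{proof}
(1) Put $A=\|\eta\nabla v\|_2$ and $N^2=\int(\eta^2+|\nabla\eta|^2)v^2dx$, so that $\|\nabla(\eta v)\|_2\le A+N$. The two local terms on the left of (\ref{weak}) add up to
$$
\frac{4(q-1)}{q^2}A^2+\frac4q\int\eta v\nabla v\cdot\nabla\eta\,dx-\frac2q\int(\eta vb)\cdot(\eta\nabla v)dx.
$$
By (\ref{B}), this is at least $\big(\frac{4(q-1)}{q^2}-\frac{2\sqrt\delta}{q}\big)A^2-CAN$. By the choice of $q$, it is therefore at least $c_0(A+N)^2-\lambda_0N^2$ for suitable $c_0,\lambda_0$. Also $\J(u,\phi)\ge\J(w,\phi)$, since $(u-k)^-$ and $\phi$ are non-negative and their product is zero.

(2) For any level $k'>k$, the function $w=(u-k')^+$ has compact support in $U$. Take $\eta=1$ near $\overline D$. Then $\J(w,\phi)\ge0$, and (\ref{en}) gives $\nabla v=0$. Hence $w=0$.

(3) Let $M=\sup u$ and $\Phi(k)=|\{u>k\}|$. For $k>0$, the same choice of $\eta$ gives $c_0\|\nabla v\|_2^2\le M^{q-1}\|f_0\|_p\Phi(k)^{1-1/p}$. By (\ref{FaK}),
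$$
(h-k)^q\Phi(h)\le CM^{q-1}\|f_0\|_p\Phi(k)^{1+2/d-1/p},\qquad h>k>0.
$$
As $2/d>1/p$, Stampacchia's iteration yields $M^q\le CM^{q-1}\|f_0\|_p|U|^{2/d-1/p}$. The same applies to $-u$.
\end{proof}

Fix $z\in\R^d$ and write $B_r=B(z,r)$. We write $u\preceq0$ on $B_R\setminus U$ in each of the following cases:
\begin{itemize}
\item $B_R\subset U$;
\item $u\in C(\R^d)$ and $u\le0$ on $B_R\setminus U$;
\item $u-g\in W^{1,2}_0(U)$ for a bounded smooth $g$ with $g\le0$ on $B_R\setminus U$.
\end{itemize}
In each case $(k,\eta)$ is admissible if $k>0$ and ${\rm supp}\,\eta\subset B_R$. In the last case this follows from $\eta w\le(u-g)^++\eta(g-k)^+$. In the next lemma, bounds on $u$ are meant almost everywhere.

\begin{lem}\label{DG}
Let $Lu+f=0$ in $U$ with $f$ bounded, let $R\le1$, and let $u\preceq0$ on $B_R\setminus U$. Let $r\le R/4$, let $F\ge0$ be an upper bound for $f$ on $U\cap B_{4r}\cap\{u>0\}$, and put $K=r^2F+r^{2-\alpha}\|u\|_\infty$.

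\noindent{\rm(1)} For each $s\in(0,1)$ there is $\nu(s)>0$ with the following property. If $k,h>0$, $h\ge K$, $u\le k+h$ on $B_{4r}$ and $|\{u>k\}\cap B_{2r}|\le\nu(s)r^d$, then $u\le k+sh$ on $B_r$.

\noindent{\rm(2)} For each $\theta>0$ there is $\varepsilon>0$ such that $|\{u\le0\}\cap B_r|\ge\theta r^d$ implies
$$\sup_{B_r}u^+\le(1-\varepsilon)\sup_{B_{4r}}u^++K.$$

\noindent{\rm(3)} Put $N=\|u\|_\infty+R^2\|f\|_\infty$. If $B_R\subset U$, then ${\rm osc}_{B_r}u\le C(r/R)^\gamma N$ for a constant $\gamma>0$. If $|B_t\setminus U|\ge\theta t^d$ for all $t\le R$, then $\sup_{B_r}u^+\le C(r/R)^\gamma N$, with $C,\gamma$ depending on $\theta$. If this density bound holds only along a sequence $t_j\to0$, then $\sup_{B_r}u^+\le o(1)N$ as $r\to0$, at a rate determined by $\theta$, $R$ and the sequence.
\end{lem}

\begin{proof}
Let $k,h>0$, $h\ge K$, $u\le k+h$ on $B_{4r}$, and ${\rm supp}\,\eta\subset B_{3r}$. Put $A=\{\eta w>0\}$. For $x,y\in B_{4r}$ with $w(x)\ge w(y)$, (\ref{alg}) gives
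\begin{align*}
(w(x)-w(y))(\phi(x)-\phi(y))&\ge w(x)^{q-2}(w(x)-w(y))\big((w\eta^2)(x)-(w\eta^2)(y)\big)\\
&\ge-h^{q-2}w(x)w(y)(\eta(x)-\eta(y))^2.
\end{align*}
The last expression vanishes unless $x\in A$ or $y\in A$. So the pairs in $B_{4r}\times B_{4r}$ contribute at least $-Ch^q\|\nabla\eta\|_\infty^2|A|$ to $\J(w,\phi)$. The other pairs contribute at least $-Ch^{q-1}r^{-\alpha}\|u\|_\infty|A|$. Since $h\ge K$, (\ref{en}) gives
\begin{equation}\label{cac}
\|\nabla(\eta v)\|_2^2+\int f^-\phi\,dx\le Ch^q(r^{-2}+\|\nabla\eta\|_\infty^2)|A|.
\end{equation}

(1) Put $k_j=k+sh(1-2^{-j})$, $r_j=r(1+2^{-j})$ and $y_j=r^{-d}|\{u>k_j\}\cap B_{r_j}|$. Apply (\ref{cac}) at the level $k_j$, with a cut-off between $B_{r_{j+1}}$ and $B_{r_j}$, and then (\ref{FaK}). We get $y_{j+1}\le Cs^{-q}2^{(q+2)j}y_j^{1+2/d}$. Hence $y_j\to0$ if $y_0$ is small enough in terms of $s$.

(2) We may assume $M:=\sup_{B_{4r}}u^+>0$. Put $h_j=2^{-j}M$ and $\varepsilon=2^{-m-2}$, where $m$ is chosen below. If $K>h_{m+1}$, there is nothing to prove. Otherwise define
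$$
\psi_j=1\wedge\big((u-M+h_j)^+/h_{j+1}\big)^{q/2},\qquad\psi=\frac1m\sum_{j=1}^m\psi_j.
$$
By (\ref{cac}) with $k=M-h_j$ and $h=h_j$, we have $\int_{B_{2r}}|\nabla\psi_j|^2dx\le Cr^{d-2}$. These gradients are carried by disjoint sets, so $\int_{B_{2r}}|\nabla\psi|^2dx\le Cr^{d-2}/m$. Since $\psi=0$ on $\{u\le0\}$, Poincar\'e's inequality gives
$$
|\{u>M-h_{m+1}\}\cap B_{2r}|\le\int_{B_{2r}}\psi^2dx\le C_\theta r^d/m.
$$
Choose $m$ with $C_\theta/m\le\nu(1/2)$. Then (1) gives $u\le M-h_{m+2}$ on $B_r$.

(3) Note that $K\le(r/R)^{2-\alpha}N$ for $F=\|f\|_\infty$. The last two assertions follow by iterating (2), along $4^{-j}R$ or along a subsequence with $t_{j+1}\le t_j/4$. For the first, let $l$ be the midpoint of the range of $u$ on $B_{4r}$. One of $\pm(u-l)$ is non-positive on half of $B_r$. Thus ${\rm osc}_{B_r}u\le(1-\varepsilon/2){\rm osc}_{B_{4r}}u+2K$, and we iterate again.
\end{proof}

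Call $U$ {\it standard} if $U\Subset D$ and, for some $\theta>0$, $|B(z,r)\setminus U|\ge\theta r^d$ for all $z\in\partial U$ and $r\le1$. The intersection of a standard set with a ball is standard. Using finite unions of dyadic cubes, fix standard sets $D_n\Subset D_{n+1}$ whose union is $D$. Let $C_0$ be the space of continuous functions on $\R^d$ that vanish at infinity.

\begin{lem}\label{exist}
Let $U$ be standard, $\lambda\ge\lambda_0$, $f\in B_b(U)$ and $g\in C_0$. There is a unique $u=S^U_\lambda(f,g)\in C_0$ such that $(L-\lambda)u+f=0$ in $U$ and $u=g$ on $U^c$. It is the uniform limit of the solutions with drifts $b_m$. Moreover, with $R^U_\lambda\varphi=S_\lambda^U(\varphi,\varphi/\lambda)$,
\begin{equation}\label{sc}
\lim_{\lambda\to\infty}\|\lambda R_\lambda^U\varphi-\varphi\|_\infty=0,
\end{equation}
uniformly over standard $U$ and over $1$-Lipschitz $\varphi\in C_0$ with $|\varphi|\le1$.
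\end{lem}

\begin{proof}
Lemma \ref{energy}(2) gives $\|u\|_\infty\le\|g\|_\infty\vee\lambda^{-1}\|f\|_\infty$. This proves uniqueness and allows us to assume $g\in C_c^\infty(\R^d)$.

Let $L_m$ have drift $b_m$. For large $\mu>\lambda$, the form of $\mu-L_m$ is coercive on $W^{1,2}_0(U)$. For bounded $f_0$, the Lax--Milgram theorem gives a solution $\Psi(f_0)\in g+W^{1,2}_0(U)$ of $(L_m-\mu)\Psi+f_0=0$. Testing with $(\pm\Psi-k)^+$, where $k=\|g\|_\infty\vee\mu^{-1}\|f_0\|_\infty$, shows that $|\Psi|\le k$. Hence $u\mapsto\Psi(f+(\mu-\lambda)u)$ is a contraction of $L^\infty$. Its fixed point $u_m$ solves $(L_m-\lambda)u_m+f=0$ in $U$, and $|u_m|\le\|g\|_\infty\vee\lambda^{-1}\|f\|_\infty$.

Apply Lemma \ref{DG}(3) to $u_m$ inside $U$, and to $\pm(u_m-g(z))-R\|\nabla g\|_\infty$ at $z\in\partial U$. It shows that the $u_m$ have equicontinuous versions. By the Arzel\`a--Ascoli theorem, Lemma \ref{closed} and uniqueness, they converge uniformly to a solution.

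To prove (\ref{sc}), fix $z\in\R^d$ and $r\le1/4$, and put $u=\lambda R^U_\lambda\varphi-\varphi(z)-4r$. Then $|u|\le3$ and $u\le0$ on $B_{4r}\setminus U$. Also $Lu+f=0$ in $U$, where $f=\lambda(\varphi-\lambda R_\lambda^U\varphi)\le-\lambda u$ on $B_{4r}$. By (\ref{cac}) with $F=0$, $k=r$ and $h=3$,
$$\lambda r^q|\{u>2r\}\cap B_{2r}|\le Cr^{d-2}.$$
If $\lambda$ is large in terms of $r$, Lemma \ref{DG}(1) with $k=2r$ and $s=r$ gives $u(z)\le5r$. That is, $\lambda R_\lambda^U\varphi(z)-\varphi(z)\le9r$. The same holds for $-\varphi$.
\end{proof}

Write $\tau_O=\inf\{t\ge0:X_t\notin O\}$ for open $O$, $T_Q=\inf\{t\ge0:X_t\in Q\}$ for closed $Q$, and $\tau_n=\tau_{D_n}$. Let $(\F_t)$ be the usual augmented filtration.

\begin{lem}\label{process}
There is a strong Markov process $X$ with c\`adl\`ag paths in $\R^d$ that has the following properties. The first of them determines its law.

\noindent{\rm(1)} $X$ is constant from time $\tau$ on, $E_x\tau\le C$, $\tau_n\uparrow\tau$ and $X_{\tau_n}\to X_\tau$. For $U,\lambda,f,g$ as in Lemma \ref{exist},
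\begin{equation}\label{res}
S_\lambda^U(f,g)(x)=E_x\left[e^{-\lambda\tau_U}g(X_{\tau_U})+\int_0^{\tau_U}e^{-\lambda t}f(X_t)dt\right].
\end{equation}
{\rm(2)} Let $V\Subset W$, let $Lu+f=0$ in $W$ with $f$ bounded, and let $u$ be continuous in $W$. Then $u(X_{t\wedge\tau_V})+\int_0^{t\wedge\tau_V}f(X_s)ds$ is a $P_x$-martingale for every $x$.

\noindent{\rm(3)} For Borel $\Phi\ge0$ vanishing on the diagonal, and stopping times $T\le\tau$,
\begin{equation}\label{levy}
E_x\sum_{0<t\le T}\Phi(X_{t-},X_t)=E_x\int_0^T\!\!\int\Phi(X_t,y)J(y-X_t)dydt.
\end{equation}
{\rm(4)} Suppose that $b$ is bounded, or that $d\ge2$ and $|b|\in L^{2p}(D)$. Set $b=0$ off $D$. Then $X$ is the solution of the martingale problem for $(L,C_c^\infty(\R^d))$, stopped at $\tau$.
\end{lem}

\begin{proof}
{\it Step 1: a process for each standard set $U$.} The operators $R_\lambda^U$, $\lambda\ge\lambda_0$, satisfy the resolvent equation on $C_0$, by uniqueness. By Lemma \ref{energy}(2), the $\lambda R_\lambda^U$ are positive contractions. By (\ref{sc}) and the Hille--Yosida theorem, $(R^U_\lambda)$ is the resolvent of a Feller process, with laws $P_x^U$. The points of $U^c$ are traps.

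The process is conservative. Indeed, let $\varphi_j\in C_c^\infty(\R^d)$ satisfy $0\le\varphi_j\le1$ and $\varphi_j=1$ on $B(0,j)$. Then $L\varphi_j\to0$ uniformly on $U$, so $\lambda R_\lambda^U\varphi_j-\varphi_j=S_\lambda^U(L\varphi_j,0)\to0$.

Under $P_x^U$, formula (\ref{res}) holds by definition for the pairs $(\lambda g,g)$, and for $(f,0)$ with $f\in C_c(U)$. It extends to all pairs by Lemma \ref{energy}(3), a monotone class argument and linearity.

Let $\varphi(y)=(1-|y-x|)^+$ and $\varepsilon>0$. By (\ref{sc}), there is $\lambda$, independent of $U$ and $x$, with $\|\lambda R^U_\lambda\varphi-\varphi\|_\infty\le\varepsilon$. Dynkin's formula for $\lambda R_\lambda^U\varphi$ gives $rP_x^U(\tau_{B(x,r)}\le t)\le2\varepsilon+\lambda\varepsilon t$ for $r\le1$. Therefore
\begin{equation}\label{disp}
\lim_{t\to0}\sup_{U,x}P_x^U(\tau_{B(x,r)}\le t)=0,\qquad r>0.
\end{equation}

{\it Step 2: property {\rm(2)} under $P^U_x$, for $W\subset U$.} Suppose first that $u\in C_0$. Extend $f$ by zero off $W$, put $\chi=1_{V^c}$ and $\lambda=\lambda_0$, and define
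$$
u_j(x)=E_x^U\int_0^\infty e^{-\lambda t-j\int_0^t\chi(X_s)ds}\big(f+(\lambda+j\chi)u\big)(X_t)dt.
$$
Then $u_j=u$ on $U^c$. By the Markov property, $u_j$ is the $\lambda$-potential of the bounded function $f+\lambda u+j\chi(u-u_j)$. Hence
\begin{equation}\label{mj}
u_j(X_t)+\int_0^t\big(f+(\lambda+j\chi)(u-u_j)\big)(X_s)ds
\end{equation}
is a martingale. Moreover, (\ref{res}) shows that $u_j\in C_0$ and $(L-\lambda-j\chi)(u_j-u)=0$ in $W$. Since ${\rm dist}(V,W^c)>0$ and $u$ is uniformly continuous, (\ref{disp}) implies that $u_j\to u$ uniformly on $W^c$. By Lemma \ref{energy}(2), the convergence is uniform on $\R^d$. Stopping (\ref{mj}) at $\tau_V$ and letting $j\to\infty$ proves (2) for $u\in C_0$.

Next let $V\Subset V'\Subset W$. If $u$ vanishes on $\overline{V'}$, then $Lu=\int u(y)J(y-\cdot)dy$ is bounded near $\overline V$. Property (2) holds for such $u\in C_0$, and hence for all such bounded Borel $u$, by a monotone class argument. In general, write $u=\eta u+(1-\eta)u$ with $\eta\in C_c^\infty(W)$ equal to $1$ on $\overline{V'}$. The two cases already treated apply to the two summands, on a small neighbourhood of $\overline V$.

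{\it Step 3: the limit.} Let $V\Subset U$ be standard. Apply Step 2 to $S_\lambda^V(f,g)$ on an exhaustion of $V$, and use quasi-left-continuity. We obtain (\ref{res}) for $V$ under $P_x^U$. So the process with law $P_x^U$, stopped at $\tau_V$, has law $P_x^V$.

Kolmogorov's theorem now defines $X$ consistently on the intervals $[0,\tau_n]$. Put $\tau=\lim\tau_n$. The function $u=1_{\{{\rm dist}(\cdot,D)>1\}}$ satisfies $Lu\ge1/C$ in $D$, so Step 2 gives $E_x\tau\le C$.

Fix $r>0$, and let $T_j$ be the successive times at which the path has moved a further distance at least $r$. By (\ref{disp}) and the strong Markov property, $E_x[e^{-T_j};T_j<\tau]$ decays geometrically. Thus only finitely many $T_j$ precede $\tau$. Consequently $X_{\tau-}$ exists, and it lies in $\partial D$ on the event $\{\tau_n<\tau\hbox{ for all }n\}$. Set $X_t=\lim_nX_{\tau_n}$ for $t\ge\tau$. Then $\tau$ is the exit time from $D$, and for $x\in D$ the event just mentioned is $\Lambda$. The strong Markov property passes to the limit, since $\{T<\tau\}=\bigcup_n\{T<\tau_n\}$ and $X_{t\wedge\tau_n}\to X_t$. This proves (1) and (2).

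{\it Step 4: the jumps.} We argue as in \cite{BL}. Let $A\subset D$ and $A'\subset\R^d$ be disjoint compact sets. Choose $V$ with $A\subset V\Subset D\setminus A'$. Apply (2) to $u=1_{A'}$, and integrate $1_A(X_{s-})$ against the resulting martingale. It follows that
$$
\sum_{s\le t}1_A(X_{s-})1_{A'}(X_s)-\int_0^t1_A(X_s)\int_{A'}J(y-X_s)dyds,
$$
stopped at $\tau_V$, is a martingale. After each exit from $V$, restart at the next visit to a fixed compact neighbourhood of $A$ in $V$. These times do not accumulate, so the unstopped process is a local martingale. All jumps start from $D$, and (\ref{levy}) follows by a monotone class argument.

{\it Step 5: regular drifts.} Under the assumptions of (4), the martingale problem is well posed. Its solution $Y$ is a Feller process whose transition density is bounded for times in compact subsets of $(0,\infty)$ \cite[Theorems 1.2--1.4]{CH}. Let $u=S^U_\lambda(f,g)$ with $g$ of compact support, and let $u_\varepsilon$ be its mollifications. Then $u_\varepsilon\to u$ uniformly. Also $Lu_\varepsilon\to\lambda u-f$ in $L^1_{loc}(U)$, since $b$ and $\nabla u$ are in $L^2_{loc}(U)$. So the martingale property in (2), with $W=U$, holds for $u$ and $Y$ on $[s,\infty)$ for each $s>0$, and hence on $[0,\infty)$. As in Step 3, $Y$ satisfies (\ref{res}). By quasi-left-continuity, $Y$ stopped on leaving $D$ has the law of $X$.
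\end{proof}

By (\ref{levy}), if $x\in D$ and $|A|>0$, then
\begin{equation}\label{irr}
P_x(X_{\tau_{B(x,r)}}\in A)>0\quad\hbox{for all small }r>0.
\end{equation}
Define $H_Ug(x)=E_x[g(X_{\tau_U})]$, $G_Uf(x)=E_x\int_0^{\tau_U}f(X_t)dt$ and $H=H_D$.

\begin{lem}\label{HG}
{\rm(1)} If $U$ is the intersection of $D$ with a ball, then $\|G_Uf\|_\infty\le C|U|^{2/d-1/p}\|f\|_{L^p(U)}$. In particular $L^p(D)\subset\K$.

\noindent{\rm(2)} Let $U$ be standard or equal to $D$, let $f\in\K$, and let $g$ be bounded and Borel. Then $u=H_Ug+G_Uf$ is continuous in $U$, and $Lu+f=0$ in $U$. If $U$ is standard, $f$ is bounded and $g\in C_0$, then $u\in C_0$.

\noindent{\rm(3)} Let $f\in\K$, let $Lu+f=0$ in $D$, and let $u$ be continuous in $D$. Then $Z_u=\lim_nu(X_{\tau_n})$ exists a.s., and $u(x)=E_x[Z_u]+Gf(x)$. On $\Lambda$, we have $u(X_t)\to Z_u$ a.s. as $t\uparrow\tau$. The function $u$ equals $g$ on $D^c$ and satisfies (\ref{BC}) if and only if $u=Hg+Gf$.
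\end{lem}

\begin{proof}
Let $\lambda=\lambda_0$. For standard $U$, bounded $f$ and $g\in C_0$, the Markov property and (\ref{res}) give
$$
G_Uf=(I+\lambda G_U)S_\lambda^U(f,0),\qquad u=S_\lambda^U(f+\lambda u,g)\quad\hbox{for }u=H_Ug+G_Uf.
$$
Apply the first identity on $U\cap D_n$ and let $n\to\infty$. Then (1) follows from Lemma \ref{energy}(3), the bound $E_x\tau\le C$ and monotone convergence.

The second identity proves (2) for these data. By Lemmas \ref{closed} and \ref{DG}(3), the equation and the interior continuity survive bounded pointwise limits. So we can let $D_n\uparrow D$, and then pass to bounded Borel $g$. For $f\in\K$, use the uniform convergence $G_U(f1_{\{|f|\le m\}})\to G_Uf$ and Lemma \ref{closed}.

In (3), $L(u-Gf)=0$ in $D$. By Lemma \ref{process}(2) and the Markov property,
\begin{equation}\label{mart}
M_t=u(X_t)+\int_0^tf(X_s)ds,\quad\hbox{stopped at }\tau_n,\hbox{ is a martingale.}
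\end{equation}
It is dominated by the integrable variable $\|u\|_\infty+\int_0^\tau|f|(X_s)ds$. Hence $Z_u$ exists, and $M_t=E_x[Z_u+\int_0^\tau f(X_s)ds\,|\,\F_t]$ for $t<\tau$. Taking $t=0$ gives the formula for $u$. The c\`adl\`ag version of the right side has a left limit at $\tau$, which gives the assertion on $\Lambda$.

If $u=g$ on $D^c$, then (\ref{BC}) therefore says that $Z_u=g(X_\tau)$ a.s., and this implies $u=Hg+Gf$. Conversely, if $u=Hg+Gf$, then $M_{\tau_n}=E_x[g(X_\tau)+\int_0^\tau f(X_s)ds\,|\,\F_{\tau_n}]$. As $X_\tau=\lim X_{\tau_n}$, martingale convergence gives $Z_u=g(X_\tau)$.
\end{proof}

\begin{lem}\label{bdry}
{\rm(1)} Let $z\in\partial D$ satisfy (\ref{dens}), and let $R>0$ and $f\in\K$. Then $P_x(\sup_t|X_t-z|>R)\to0$ and $Gf(x)\to0$ as $x\to z$.

\noindent{\rm(2)} Let $D$ be a Lipschitz domain. Then
\begin{equation}\label{hold}
P_y\Big(\sup_t|X_t-y|\ge R\Big)\le C(\rho(y)/R)^\gamma,\qquad y\in D,\ R\le1.
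\end{equation}
Moreover, $\rho^{-s}\in\K$ for $s<2$, and $\omega_x(\partial D)\to1$ as $\rho(x)\to0$. The measures $\omega_x$ are mutually equivalent and have support $\partial D$.
\end{lem}

\begin{proof}
We may assume $R\le1$. Take $\varphi\in C_c(B(z,R))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B(z,R/2)$. The function $u_n=1-H_{D_n\cap B(z,R)}\varphi$ is continuous, vanishes on $B(z,R/2)\setminus D_n$, and dominates $P_x(\sup_{t\le\tau_n}|X_t-z|>R)$. Apply Lemma \ref{DG}(3) on $B(z,R/2)$ to $u_n$ and to $G_{D_n}1$. The bounds do not depend on $n$, because $D_n\subset D$. Let $n\to\infty$ and use $|Gf|\le mG1+\|G(|f|1_{\{|f|>m\}})\|_\infty$. This proves (1).

A Lipschitz domain satisfies the density bound uniformly at all boundary points and all scales. Taking for $z$ a boundary point nearest to $y$, we obtain (\ref{hold}). We fix from now on a constant $\ell\ge4$ such that
\begin{equation}\label{half}
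P_y\Big(\sup_t|X_t-y|\ge(\ell-2)r\Big)\le\frac12\quad\hbox{if }\rho(y)\le2r\hbox{ and }\ell r\le1.
\end{equation}

Put $m_r=\|G1_{\{\rho\le r\}}\|_\infty$. By the strong Markov property, it suffices to take this supremum over $y$ with $\rho(y)\le r$. Stop the process on leaving $D\cap B(y,\ell r)$. Lemma \ref{HG}(1) and (\ref{half}) give $m_r\le Cr^2+m_r/2$. Summing over dyadic $r$ shows that $\rho^{-s}\in\K$ for $s<2$.

Since $|\partial D|=0$, (\ref{levy}) shows that $\Lambda=\{X_\tau\in\partial D\}$ $P_x$-a.s. for $x\in D$, and that $1-\omega_x(\partial D)\le CG(\rho^{-\alpha})(x)$. This tends to zero at the boundary, by (1). Hence $\omega_x$ converges weakly to the unit mass at $z$ as $x\to z\in\partial D$. Finally, if $\omega_x(A)=H1_A(x)$ vanishes at one $x\in D$, it vanishes a.e. in $D$ by (\ref{irr}), and everywhere in $D$ by continuity. The last assertion follows.
\end{proof}

A bounded Lipschitz domain is a uniform domain. Thus any $y,y'\in D$ are joined by a curve $\Upsilon:[0,l]\to D$, parametrized by arc length, such that
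\begin{equation}\label{unif}
l\le C|y-y'|,\qquad\rho(\Upsilon(t))\ge C^{-1}\min\{\rho(y)+t,\ \rho(y')+l-t\}.
\end{equation}
The next proof adapts the box method of Bass and Burdzy \cite{BB}. To handle the jumps, we treat a jump of size $s$ in the same way as a visit to depth $s$.

\begin{lem}\label{box}
Let $D$ be a Lipschitz domain and $\theta>0$. There are $C,r_0>0$ with the following property. Let $z\in\partial D$, $r\le r_0$ and $Q=\overline B(y',\theta r)$, where $|y'-z|\le r/2$ and $\rho(y')\ge2\theta r$. Then
$$
\omega_x(\overline B(z,r)\cap\partial D)\le CP_x(T_Q<\infty),\qquad x\in D,\ |x-z|>4r.
$$
\end{lem}

\begin{proof}
{\it Step 1.} We show that, for a constant $N$,
\begin{equation}\label{chain}
P_y(T_Q<\infty)\ge C^{-1}(\rho(y)/r)^N,\qquad y\in D\cap\overline B(z,4r).
\end{equation}
By (\ref{unif}), there are points $y=y_0,\dots,y_m=y'$ with $|y_{i+1}-y_i|\le\rho(y_i)/100$, $\rho(y_i)\le Cr$ and $m\le C(1+\log(4r/\rho(y)))$. Put $Q_i=\overline B(y_i,(\theta\wedge\frac1{100})\rho(y_i))$ and $r_i=\rho(y_i)/8$. Then $Q_i\cup Q_{i+1}\subset B(y_i,r_i)$ and $Q_m\subset Q$.

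The set $U=B(y_i,4r_i)\setminus Q_{i+1}$ is standard, and $u=1-H_U1_{Q_{i+1}}$ is continuous by Lemma \ref{HG}(2). Lemma \ref{DG}(2) gives $u\le1-\varepsilon+r_i^{2-\alpha}\le1-\varepsilon/2$ on $Q_i$, if $r_0$ is small. So the process goes from $Q_i$ to $Q_{i+1}$ with probability at least $\varepsilon/2$. This proves (\ref{chain}). We may assume $N\ge d+\alpha$.

{\it Step 2.} Write $\pi=P_x(T_Q<\infty)$. For $k\ge0$, put $s_k=2^{-k}r$ and
$$
\xi_k=\inf\{t<\tau:\ |X_t-z|\le4r,\ \ \rho(X_t)\vee|X_t-X_{t-}|\ge s_k\},
$$
with $\inf\emptyset=\infty$. We claim that
\begin{equation}\label{level}
P_x(\xi_k<\infty)\le C2^{Nk}\pi.
\end{equation}
By (\ref{chain}) and the strong Markov property, the probability of hitting $\overline B(z,4r)\cap\{\rho\ge s_k\}$ is at most $C2^{Nk}\pi$. Next, if $y\in\overline B(z,4r)$, $y''\in Q$ and $|y-x'|\ge s_k$, then $|y''-x'|\le6\cdot2^k|y-x'|$. Hence, for every $x'$,
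$$
\int_{\overline B(z,4r)\setminus B(x',s_k)}J(y-x')dy\le C2^{(d+\alpha)k}\int_QJ(y-x')dy.
$$
Apply (\ref{levy}) to both sides, with $T=T_Q\wedge\tau$. The expected number of jumps into $Q$ up to time $T$ is at most $\pi$. So a jump of size at least $s_k$ lands in $\overline B(z,4r)$ by time $T$ with probability at most $C2^{Nk}\pi$. A jump after time $T$ has probability at most $\pi$. This proves (\ref{level}).

{\it Step 3.} Put $T(R)=T_{\overline B(z,R)}$ and $R_k=4r-2r/(k+1)$. Suppose that $\Lambda$ occurs and $|X_\tau-z|\le r$. Then $T(R)<\tau$ for all $R\ge2r$. Since $\rho(X_{T(4r)})>0$, we have $\xi_k\le T(4r)\le T(R_k)$ for all large $k$. Consider the least $k$ with $\xi_k\le T(R_k)$. We find that either $\xi_0<\infty$, or one of the events
$$
A_k=\{\xi_{k+1}\le T(R_{k+1}),\ \ T(R_k)<\xi_k\wedge\tau\},\qquad k\ge0,
$$
occurs. Fix $k$, and define
$$
n_k=\left\lfloor\frac{R_{k+1}-R_k}{\ell s_k}\right\rfloor=\left\lfloor\frac{2^{k+1}}{\ell(k+1)(k+2)}\right\rfloor,\qquad T_i=T(R_{k+1}-i\ell s_k),\quad0\le i\le n_k.
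$$
On $A_k$ we have $0<T_i<\xi_k\wedge\tau$. Therefore $\rho(X_{T_i})<s_k$, and any jump at $T_i$ is smaller than $s_k$. It follows that $|X_{T_i}-z|>R_{k+1}-i\ell s_k-s_k$. Hence $|X_{T_{i+1}}-X_{T_i}|>(\ell-1)s_k$ for $i<n_k$.

The event $\{\xi_{k+1}\le T_0<\infty\}$ belongs to $\F_{T_0}$. By (\ref{half}) and the strong Markov property at the times $T_i$, we get $P_x(A_k)\le2^{-n_k}P_x(\xi_{k+1}<\infty)$. Since $\sum_k2^{Nk-n_k}<\infty$, the lemma follows from (\ref{level}).
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Existence and continuity of solutions}

Define $\mathcal Tu=G(cu)$ on $B_b(D)$. For bounded $u$ we have $cu+f\in\K$. By Lemma \ref{HG}, $u$ is a solution of (\ref{P}) satisfying (\ref{BC}) if and only if
\begin{equation}\label{int}
u=Hg+G(cu+f).
\end{equation}
In $D$, this reads $(I-\mathcal T)u=Hg+Gf$.

We claim that $\mathcal T^2$ is compact. Since $c\in\K$, truncating $c$ approximates $\mathcal T$ in operator norm, so we may assume that $c$ is bounded. Let $(u_j)$ be a bounded sequence. By Lemma \ref{DG}(3), a subsequence of $(\mathcal Tu_j)$ converges pointwise in $D$, and hence in $L^p(D)$. By Lemma \ref{HG}(1), $(\mathcal T^2u_j)$ converges uniformly along this subsequence. This proves the claim.

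The Riesz--Schauder theory applies to operators with a compact power. Thus $I-t\mathcal T$ has a finite-dimensional kernel, is invertible if it is injective, and is invertible for all $t$ outside a discrete set. The boundary continuity follows from (\ref{int}) and Lemma \ref{bdry}(1). This proves (1).

\subsection{Probabilistic representation of solutions}

Khasminskii's inequality and Lemma \ref{HG}(1) show that (i) holds if $\|c^+\|_{L^p}$ is small. Clearly (iii) implies (ii).

Let $u$ be a solution satisfying (\ref{BC}), so that $u(X_{\tau_n})\to g(X_\tau)$ a.s. By (\ref{mart}), with $cu+f$ in place of $f$, and integration by parts,
\begin{equation}\label{loc}
e(t)u(X_t)+\int_0^te(s)f(X_s)ds,\quad\hbox{stopped at }\tau_n,\hbox{ is a local martingale.}
\end{equation}
Under (ii) it is non-negative, and Fatou's lemma gives $E_x[e(\tau)]\le u(x)$. So (ii) implies (i).

Now assume (i), and put $h(x)=E_x[e(\tau)]$. We follow the usual proof of the gauge theorem (cf. \cite{CS,CZ}). By (\ref{irr}) and the strong Markov property, $h<\infty$ a.e. Since $c\in\K$, Lemma \ref{HG}(1) shows that $\|G(|c|1_A)\|_\infty\to0$ as $|A|\to0$. So there are $N\ge1$ and a compact set $A\subset D\cap\{h\le N\}$ such that $U=D\setminus A$ satisfies $\|G_U|c|\|_\infty\le1/2$. Khasminskii's inequality gives
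$$h(x)=E_x[e(\tau_U)h(X_{\tau_U})]\le2N.$$
By Jensen's inequality, also $\inf h>0$.

Since $c\in\K$, we have $\sup_xE_x\int_0^{t\wedge\tau}|c|(X_s)ds\to0$ as $t\to0$. Khasminskii's inequality and the Markov property then give
\begin{equation}\label{kh}
\sup_xE_x\exp\Big(2\int_0^{t\wedge\tau}|c|(X_s)ds\Big)<\infty,\qquad t>0.
\end{equation}
The bounded functions $h_t(x)=E_x[e(\tau);\tau>t]$ decrease to zero as $t\to\infty$. For $s\le1$, we have $h_{t+1}(x)\le E_x[e(s)h_t(X_s);s<\tau]$. Integrate over $s\in[0,1]$, and use the Cauchy--Schwarz inequality, (\ref{kh}) and Lemma \ref{HG}(1). We obtain $\|h_{t+1}\|_\infty\le C'\|h_t^2\|_{L^p}^{1/2}\to0$, where $C'$ depends on $c$.

As $h_t(x)=E_x[e(t)h(X_t);t<\tau]$ and $\inf h>0$, there is $t_0$ such that $\sup_xE_x[e(t_0);t_0<\tau]\le1/2$. Splitting time into intervals of length $t_0$, we get
$$
E_x\Big[\sup_{t\le\tau}e(t)+\int_0^\tau e(s)|f|(X_s)ds\Big]\le2\sup_yE_y\Big[e^{\int_0^{t_0\wedge\tau}|c|(X_s)ds}\Big(1+\int_0^\tau|f|(X_s)ds\Big)\Big].
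$$
This is finite, by (\ref{kh}) and the bound $E_y[(\int_0^\tau|f|(X_s)ds)^2]\le2\|G|f|\|_\infty^2$.

Thus (\ref{FK}) converges absolutely, and the processes (\ref{loc}) are dominated by one integrable variable. Letting $t\to\infty$ and then $n\to\infty$, we see that every solution satisfying (\ref{BC}) is given by (\ref{FK}). In particular such solutions are unique, so they exist by (1). This proves (iii), and hence (2).

\subsection{Non-tangential limits and uniqueness of solutions}

Let $D$ be a Lipschitz domain, $x\in D$, and $u$ any solution of (\ref{P}). We shall prove that
\begin{equation}\label{fatou}
u^*(X_\tau)\hbox{ exists and equals }Z_u,\quad P_x\hbox{-a.s. on }\Lambda.
\end{equation}

{\it Step 1: reduction.} By Lemma \ref{bdry}(1), $G(cu+f)$ tends to zero at $\partial D$. Subtracting it, we may assume that $Lu=0$ in $D$. For an interval $I$, put $v(y)=P_y(Z_u\in I)$. Then $v=H_{D_n}v$ for every $n$. By Lemma \ref{HG}(2), $v$ is continuous in $D$ and $Lv=0$ there. By martingale convergence, $Z_v=1_I(Z_u)$ a.s. Approximate $Z_u$ uniformly by linear combinations of such indicators. The same combinations of the functions $v$ approximate $u(y)=E_y[Z_u]$ uniformly. So it suffices to prove (\ref{fatou}) for $v$, which satisfies $0\le v\le1$ and $Z_v\in\{0,1\}$.

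{\it Step 2: intermediate values disappear from almost every cone.} Fix $\kappa>1$ and $\varepsilon\in(0,1/4)$. Let $F$ be the set of $z\in\partial D$ that lie in the closure of $\Gamma_\kappa(z)\cap\{2\varepsilon<v<1-2\varepsilon\}$. It is a $G_\delta$ set. We claim that $\omega_x(F)=0$.

Let $\eta>0$ be small. For each $z\in F$, choose $y\in\Gamma_\kappa(z)$ with $2\varepsilon<v(y)<1-2\varepsilon$ and $r:=\ell|y-z|\le\eta$. Put $Q=\overline B(y,\theta r)$, and note that $\rho(y)>r/(\ell\kappa)$. By Lemma \ref{DG}(3), we can fix $\theta\le1/(2\ell\kappa)$, depending only on $\kappa$ and $\varepsilon$, such that $\varepsilon\le v\le1-\varepsilon$ on $Q$. By (\ref{half}),
$$
P_{y''}(X_\tau\in\overline B(z,r))\ge1/2,\qquad y''\in Q.
$$
By Besicovitch's covering theorem, countably many of the balls $\overline B(z_i,r_i)$ cover $F$, with overlap bounded in terms of $d$. Let $Q_i$ be the corresponding balls $Q$. Lemma \ref{box}, the strong Markov property and the bounded overlap give
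\begin{align*}
\omega_x(F)&\le C\sum_iP_x(T_{Q_i}<\infty)\le2C\sum_iP_x\big(T_{Q_i}<\infty,\ X_\tau\in\overline B(z_i,r_i)\big)\\
&\le C'P_x\big(\rho(X_t)\le\eta\hbox{ and }\varepsilon\le v(X_t)\le1-\varepsilon\hbox{ for some }t<\tau\big),
\end{align*}
with $C'$ independent of $\eta$. If the last event occurs for every $\eta$, then $\Lambda$ occurs and $v(X_t)$ has a cluster value in $[\varepsilon,1-\varepsilon]$ as $t\uparrow\tau$. By Lemma \ref{HG}(3), this has probability zero. Letting $\eta\to0$ proves the claim.

{\it Step 3: existence of the limit.} By Step 2, for $\omega_x$-a.e. $z$ we have $v\wedge(1-v)\to0$ at $z$ within every $\Gamma_\kappa(z)$. Fix such a $z$. Suppose that $y_j,y_j'\to z$ in $\Gamma_\kappa(z)$, with $v(y_j)\to0$ and $v(y_j')\to1$. The curves (\ref{unif}) joining $y_j$ to $y'_j$ shrink to $z$ and lie in a fixed cone $\Gamma_{\kappa'}(z)$. For large $j$, each contains a point where $v=1/2$. This is a contradiction, so $v^*(z)$ exists.

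{\it Step 4: identification of the limit.} For fixed $\kappa$ and all large $n$, (\ref{hold}) and the strong Markov property give
$$P_x\big(\Lambda,\ X_{\tau_n}\notin\Gamma_\kappa(X_\tau)\big)\le C\kappa^{-\gamma}.$$
Apply Fatou's lemma and let $\kappa\to\infty$. Almost surely on $\Lambda$, there is then a $\kappa$ such that $X_{\tau_n}\in\Gamma_\kappa(X_\tau)$ for infinitely many $n$. Hence $Z_v=v^*(X_\tau)$, which proves (\ref{fatou}).

\medskip
By (\ref{fatou}) and Lemma \ref{HG}(3), the limit $u^*$ exists $\omega$-a.e., and (\ref{BC}) is equivalent to $u^*=g$ $\omega$-a.e. Since $|\partial D|=0$, changing $u$ on $\partial D$ does not affect the equation in $D$. Hence, for $\varphi\in B_b(\partial D)$, the solutions of (\ref{P}) with $u^*=\varphi$ $\omega$-a.e. correspond exactly to the solutions of (\ref{P}) and (\ref{BC}) for the datum $g1_{\overline D^c}+\varphi1_{\partial D}$. In the first case of (1) there is exactly one, so $u\mapsto u^*$ is a bijection.

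The properties of $\omega_x$ were proved in Lemma \ref{bdry}. The last assertion of (3) follows from (\ref{int}) and the same lemma, since $\omega_x(\partial D)\to1$ at the boundary.

\subsection{Equivalence with the surface measure}\label{surface}

{\it Step 1: $b=0$.} We use the relation between killing and subordination studied in \cite{SV}; see also \cite[Lemma 4.1]{CKSV}. Let $B$ be a Brownian motion with generator $\Delta$. Let $\Sigma$ be an independent subordinator with Laplace exponent $\lambda+a^\alpha\lambda^{\alpha/2}$. By Lemma \ref{process}(4), we may take $X_t=B_{\Sigma_t}$ for $t\le\tau$.

Since $\Sigma$ has a positive drift, it passes a level $s>0$ without overshoot with a probability $\psi(s)$ that is continuous and strictly positive, with $\psi(0+)=1$ \cite[Theorem III.5]{Be}. Let $\zeta$ be the exit time of $B$ from $D$. The law of $B_\zeta$ is equivalent to $\sigma$, by Dahlberg's theorem \cite{Da} (this is classical for $d\le2$).

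Put $T=\inf\{t:\Sigma_t>\zeta\}$. Then $X_t\in D$ for $t<T$. On $\{\Sigma_T=\zeta\}$ we have $\tau=T$ and $X_\tau=B_\zeta$. Thus $\omega_x(A)\ge E_x[\psi(\zeta);B_\zeta\in A]$, and so $\sigma\ll\omega_x$.

Conversely, let $\sigma(A)=0$ and $M=\sup_{x\in D}\omega_x(A)$. Since $E_x\zeta$ is bounded, $\varepsilon:=\inf_{x\in D}E_x\psi(\zeta)>0$. On $\{\Sigma_T=\zeta\}$, we have $X_\tau\notin A$ a.s. On $\{\Sigma_T>\zeta\}$, the variable $X_T$ is Gaussian given $\Sigma$ and $(B_s)_{s\le\zeta}$, so $X_T\notin\partial D$ a.s. Now $T$ is a stopping time of the filtration generated by $(\Sigma_s)_{s\le t}$ and $(B_s)_{s\le\Sigma_t}$, in which $B_{\Sigma_t}$ is a L\'evy process. The strong Markov property at $T$ gives $M\le(1-\varepsilon)M$. Hence $M=0$.

{\it Step 2: $|b|\in L^2(D)$.} Let $P^m_x$ be the law of the process with drift $b_m$, so that $P^0_x$ corresponds to zero drift. By Lemma \ref{process}(4), $P_x^m$ is a Girsanov transform of $P_x^0$. Put $\lambda=\lambda_0+1$, and let $u=S_\lambda^{D_n}(|b_m|^2,0)$, computed with the drift $b_m$ or with zero drift. For $k>0$, (\ref{en}) gives
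$$
c_0\|\nabla v\|_2^2+\|v\|_2^2\le\int|b|^2w^{q-1}dx\le\varepsilon\int|b|^2v^2dx+C_\varepsilon\int_D|b|^2dx.
$$
Take $\varepsilon$ small, use (\ref{B}), and let $k\to0$. We get
\begin{equation}\label{ent}
\|u\|_{L^q}^q\le C\int_D|b|^2dx,\quad\hbox{uniformly in }m\hbox{ and }n.
\end{equation}

Start the processes from the normalized Lebesgue measure $\mu$ on $D$. Stop them at $\tau_n\wedge\xi$, where $\xi$ is an independent exponential time of rate $\lambda$. By Girsanov's theorem, the relative entropies of the two resulting laws, in the two directions, are
$$
\frac14E_\mu^j\int_0^{\tau_n}e^{-\lambda t}|b_m|^2(X_t)dt,\qquad j=m\ \hbox{ and }\ j=0.
$$
By (\ref{res}) and (\ref{ent}), both are bounded uniformly in $m$ and $n$.

Let $\nu_{m,n}$ be the law under $P_\mu^m$ of the variable that equals $X_{\tau_n}$ if $\tau_n<\xi$, and $\infty$ otherwise. It is a probability measure on the one-point compactification of $\R^d$. Let $m\to\infty$, using Lemma \ref{exist} and (\ref{res}), and then let $n\to\infty$. The weak limit $\nu$ satisfies $\nu(A)=E_\mu[e^{-\lambda\tau};X_\tau\in A]$ for $A\subset\R^d$. Likewise $\nu_{0,n}$ converges to the corresponding measure $\nu_0$ for zero drift.

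Relative entropy decreases under measurable maps, and it is jointly lower semicontinuous under weak convergence. So each of $\nu,\nu_0$ has finite entropy relative to the other, and they are equivalent. By Lemma \ref{bdry}(2), $\nu|_{\partial D}$ is equivalent to $\omega$. By Step 1, $\nu_0|_{\partial D}$ is equivalent to $\sigma$. This proves (4) and completes the proof of Theorem \ref{main}.\hfill$\Box$

\medskip
The same approximation justifies the statement on the Kato class made in Section 1. Let $G^0$ be the operator $G$ for zero drift. The Green function bound in the proof of \cite[Lemma 2.4]{S1} shows that $\|G^0(|f|1_{\{|f|>j\}})\|_\infty\to0$ for $f$ in the Kato class. If $|b|^21_D$ is in that class, Khasminskii's inequality bounds the Girsanov densities at time $1\wedge\tau$ in $L^2(P_x^0)$, uniformly in $m$ and $x$. Hence $E_x^m\int_0^{1\wedge\tau}|f|(X_s)ds\le C'\|G^0|f|\|_\infty$ for bounded $f$. Sum over unit time intervals with the discount $e^{-\lambda_0t}$, and let $m\to\infty$ in (\ref{res}). The first identity in the proof of Lemma \ref{HG} then gives $\|G|f|\|_\infty\le C''\|G^0|f|\|_\infty$. This extends to all $f$ by monotone convergence, so $\K$ contains the Kato class.

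\subsection{Sharpness of the constant 4}

We prove Proposition \ref{sharp}. Here $|b|\le1/\rho$. Hardy's inequality for convex domains, $\int\phi^2\rho^{-2}dx\le4\int|\nabla\phi|^2dx$ \cite{MMP}, gives (\ref{B}) with $\delta=4$ and $\beta=0$.

Put $\varphi=1-|x|^2$, which is comparable to $\rho$ in $D$. For smooth $F$,
$$
(\Delta+b\cdot\nabla)F(\varphi)=4|x|^2\big(F''(\varphi)+F'(\varphi)/\varphi\big)-2dF'(\varphi).
$$
Fix $0<\gamma<2-\alpha$, and define
$$
w=(1+\varphi^\gamma)1_D,\qquad v=\big(\log(e/\varphi)\big)^{1/2}1_D.
$$
The quantity $F''+F'/\varphi$ equals $\gamma^2\varphi^{\gamma-2}$ for $w$, and $-\frac14\varphi^{-2}(\log(e/\varphi))^{-3/2}$ for $v$. The second derivatives of both functions are $O(\rho(x)^{-2})$ on $B(x,\rho(x)/2)$. Splitting the non-local term at this ball, we get $|\Delta^{\alpha/2}w|\le C\rho^{-\alpha}$. Since $v\in L^s$ for every finite $s>1$, H\"older's inequality gives in the same way $\Delta^{\alpha/2}v\le C_s\rho^{-\alpha-d/s}$. Choose $s$ with $\alpha+d/s<2$. Then $Lw\to+\infty$ and $Lv\to-\infty$ at $\partial D$. So there is $M>0$ with $Lw\ge-M$ and $Lv\le M$ in $D$.

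Let $u$ solve (\ref{P}) with $c=0$, $f=1$ and $g=0$. It is smooth in $D$: if $u\in H^t_{loc}(D)$, then the equation gives $\Delta u\in H_{loc}^{t-(\alpha\vee1)}(D)$, and we can iterate. For $0<\varepsilon<1$, the function $h=w-\varepsilon v-2Mu$ satisfies $Lh>0$ in $D$. It vanishes on $D^c$ and tends to $-\infty$ at $\partial D$ from inside. If $h$ were positive somewhere, it would attain its maximum over $\R^d$ at a point of $D$, where $Lh\le0$. Hence $h\le0$. Letting $\varepsilon\to0$ gives $u\ge1/(2M)$ in $D$.\hfill$\Box$

\end{document}
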